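\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\rR}{\mathsf{R}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\vL}{\mathsf{L}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Classical freeness via a finite count]{Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via a finite count}
\author{Claude}
\date{Autonomous unpublished manuscript}

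\begin{document}

\begin{abstract}
We give a short proof of Kanade's theorem that the simple affine vertex operator algebra of $\mathfrak{sl}_n$ at level $1$ is classically free, including the description of a Gr\"obner basis for its arc algebra. No partition identity or character formula is used. Instead, we encode standard monomials with bounded parts by tuples of subsets of $\{1,\dots,n\}$, and compare their number with the dimension of an explicit subspace of an exterior algebra.
\end{abstract}

\maketitle

\section{Introduction}

Monomial bases of modules for affine Lie algebras are usually established in two steps. Relations among vertex operators first cut down a spanning set. One must then show that the surviving monomials are independent, and this second step amounts to an identity of Rogers--Ramanujan type. The same two steps arise for \emph{classical freeness} \cite{vEH}, the property that the associated graded algebra of a vertex operator algebra (VOA) is the arc algebra of its $C_2$-algebra.

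Let $\vL_k(\la{g})$ be the simple affine VOA of $\la{g}$ at level $k$. For positive integers $k$, the results closest to ours are the following.
\begin{enumerate}[leftmargin=*]
\item Van Ekeren--Heluani \cite{vEH} deduced the classical freeness of $\vL_k(\la{sl}_2)$ from the bases of Meurman--Primc \cite{MP2}. Linshaw--Song \cite{LS} treated $\vL_k(\la{sp}_{2n})$ by invariant theory.
\item Meurman--Primc \cite{MP3} found a monomial basis of $\vL_1(\la{sl}_3)$, in which cubic as well as quadratic patterns are forbidden.
\item E.~Feigin \cite{Fei} stated a presentation equivalent to the classical freeness of $\vL_1(\la{g})$ for every simple $\la{g}$. Song--Zeng \cite{SZ} showed that this fails for $\mathrm{E}_8$, and we do not use it.
\item Kanade \cite{Kan} proved that $\vL_1(\la{sl}_n)$ is classically free, and found a Gr\"obner basis for the arc algebra. His proof builds a basis of the quadratic relations case by case and reduces four families of $S$-polynomials. It then translates the resulting leading terms into the coloured partitions of Dousse--Konan, whose identities \cite{DK1,DK2} supply the independence.
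\end{enumerate}

In this paper we reprove both assertions of Kanade's theorem (Theorem \ref{thm:main}). Apart from textbook Lie theory, the only inputs are the standard presentations of $\vL_1(\la{sl}_n)$ and of its arc algebra, recalled in Section \ref{sec:voa}.

The forbidden monomials are listed in Section \ref{sec:setup}. In Section \ref{sec:lt} we show that they are leading monomials of relations. Three formulas suffice, and the cubic terms all come from the fact that the $n$ affine simple coroots sum to zero in $\la{sl}_n$. For independence we bound the parts by an integer $N$, after which no grading has to be tracked. Let
\begin{equation}\label{eqn:dN}
d_N=\#\Big\{(Y_1,\dots,Y_N)\ \Big|\ Y_k\subsetneq\{1,\dots,n\},\ \ n \text{ divides } |Y_1|+\cdots+|Y_N|\Big\}.
\end{equation}
Section \ref{sec:count} shows by an explicit injection that at most $d_N$ monomials with parts less than $N$ avoid the forbidden ones. Section \ref{sec:quot} constructs a quotient of $\vL_1(\la{sl}_n)$ of dimension $d_N$. In Section \ref{sec:main} we see that these monomials span this quotient, which forces them to be independent. Section \ref{sec:questions} lists two questions.

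Several of these ideas have earlier sources. Proving independence by matching a truncated count with a Verlinde number (here, $d_N$) is the method that Feigin--Kedem--Loktev--Miwa--Mukhin used for $\la{sl}_2$ in \cite[\S3]{FKLMM}. The quotient in Section \ref{sec:quot} is a known space of coinvariants, see \cite[Thm.\ 3.1]{Fei2}. We construct it directly from free-fermion determinants, which are level $1$ conformal blocks in the form given in \cite{FSV}; compare \cite{RV}. Permanents were used for the $C_2$-algebras of type $\mathrm{A}$ in \cite{FFL}. The list of forbidden monomials, and its description by boxes, is due to Kanade. Finally, the idea of discarding one of the available diagonal colours for each part size appears in the functions $\delta,\gamma$ of \cite{DK1}. Our contributions are the injection of Section \ref{sec:count} and the uniform derivation of leading terms in Section \ref{sec:lt}.

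\section{The vertex operator algebra and its arc algebra}
\label{sec:voa}

Fix $n\geq 2$. Let $\la{g}=\la{sl}_n=\la{n}_-\oplus\la{h}\oplus\la{n}_+$, with matrix units $E(i,j)$ and highest root $\theta$. Let $\vL=\vL_1(\la{g})=\bigoplus_{w\geq0}\vL_w$, graded by conformal weight. We write $x(k)=x\otimes t^k$ and $\la{a}=\la{g}\otimes\CC[t^{-1}]$.

The universal vacuum module is $\la{U}(\la{a})/\la{U}(\la{a})\la{g}$ as an $\la{a}$-module. At level $1$, its maximal submodule is generated by the singular vector $E(1,n)(-1)^2\vac$ \cite[Cor.\ 10.4]{Kac}. Thus
\begin{equation}\label{eqn:presL}
\vL\cong\la{U}(\la{a})\big/\big(\la{U}(\la{a})\,\la{g}+\la{U}(\la{a})\,E(1,n)(-1)^2\big)\qquad\text{as $\la{a}$-modules}.
\end{equation}

Zhu's $C_2$-algebra of $\vL$ is $\Sym(\la{g})/\langle\rT\rangle$, where $\rT\subset\Sym^2(\la{g})$ is the $\la{g}$-submodule generated by $E(1,n)^2$, see \cite[\S1.1]{FFL}. Let $\rR$ be the polynomial ring on copies $\{x_k\,|\,x\in\la{g}\}$ of $\la{g}$, one for each $k\geq1$. We give $x_k$ weight $k$ and set $\partial x_k=kx_{k+1}$. For $w\geq2$, define a linear map $f\mapsto f^{[w]}$ from $\Sym^2(\la{g})$ to $\rR$ by
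\[
(xy)^{[w]}=\frac{\partial^{w-2}(x_1y_1)}{(w-2)!}=\sum_{\substack{a,b\geq1\\ a+b=w}}x_ay_b .
\]
The arc algebra of the $C_2$-algebra is then $\rR/\rI$, where $\rI=\langle f^{[w]}\,|\,f\in\rT,\ w\geq2\rangle$.

For a monomial $m=x^{(1)}_{k_1}\cdots x^{(d)}_{k_d}$ in a fixed basis of $\la{g}$, list the factors so that $k_1\geq\cdots\geq k_d$, breaking ties in any fixed way. Put
\[
v_m=x^{(1)}(-k_1)\cdots x^{(d)}(-k_d)\vac\in\vL .
\]
Li's filtration $F_\bullet$ is finite on each $\vL_w$. By \cite[Cor.\ 4.3]{Li}, there is a weight-preserving surjection
\begin{equation}\label{eqn:surj}
\rR/\rI\twoheadrightarrow\gr_F\vL
\end{equation}
that sends $m$ to the class of $v_m$ in $F_p/F_{p+1}$, where $p=\sum_i(k_i-1)$. In particular, if a set of monomials $m$ spans $\rR/\rI$, then the corresponding vectors $v_m$ span $\vL$.

\begin{defi}
$\vL$ is \emph{classically free} if \eqref{eqn:surj} is an isomorphism.
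\end{defi}

\section{Setup}
\label{sec:setup}

The \emph{root colours} are the $E(i,j)$ with $i\neq j$, placed in row $i$ and column $j$. The \emph{Cartan colours} are $H(s)=E(s,s)-E(s+1,s+1)$ for $1\leq s\leq n-1$, placed in row $s$ and column $s$. The colours form a basis of $\la{g}$, and the \emph{variables} are the $x_k$ with $x$ a colour. We also use $H(0)=E(n,n)-E(1,1)$, which is not a colour. Note that
\begin{equation}\label{eqn:sumH}
H(0)+H(1)+\cdots+H(n-1)=0 .
\end{equation}

Fix any total order $\succ$ on colours such that:
\begin{enumerate}[label=(O\arabic*)]
\item $\la{n}_+\succ\la{h}\succ\la{n}_-$, and $H(1)\succ\cdots\succ H(n-1)$;
\item among root colours, moving left along a row or down a column decreases the colour.
\end{enumerate}
The order in \cite[\S4]{Kan} has these properties. Put $x_k\succ y_l$ if $k<l$, or if $k=l$ and $x\succ y$. Monomials are ordered by grevlex. That is, we first compare weights. For equal weights, we look at the smallest variable whose exponents differ, and the monomial with the smaller exponent is the larger one. This order is compatible with multiplication, and for $m,m'$ of equal weight,
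\begin{equation}\label{eqn:rule}
m'\prec m\quad\text{if $m'$ has a factor smaller than every factor of $m$.}
\end{equation}
Let $\LT(\rI)$ be the ideal generated by the leading monomials of elements of $\rI$. A subset of $\rI$ is a \emph{Gr\"obner basis} if its leading monomials generate $\LT(\rI)$. The monomials outside $\LT(\rI)$ form a basis of $\rR/\rI$.

\begin{defi}
The \emph{forbidden} monomials are the following, for $k\geq1$.
\begin{enumerate}[label=(F\arabic*)]
\item $x_ky_k$, where $x$ is weakly above and weakly to the left of $y$.
\item $x_{k+1}y_k$, where $x$ is weakly above and weakly to the right of $y$. We exclude the cases where $x$ is Cartan and $y$ is in its row, or $y$ is Cartan and $x$ is in its column.
\item $E(i,s)_{k+1}H(s)_kE(l,j)_k$, where $i\leq l<s<j$.
\item $E(i,l)_{k+1}H(s)_{k+1}E(s,j)_k$, where $j\leq l<s<i$.
\end{enumerate}
A monomial is \emph{standard} if no forbidden monomial divides it. Let $\sB$ be the set of standard monomials, and let $\sB_N$ consist of those whose factors all have weight less than $N$.
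\end{defi}

\begin{rem}\label{rem:G2}
The set $G_2\subset\rI$ of \cite[\S\S5--6]{Kan} is assembled so that its leading monomials are exactly (F1)--(F4); there $H(s)$ is written $X(s,s)$. We use this description only to identify $G_2$ in the last clause of Theorem \ref{thm:main}.
\end{rem}

We write $[a,b)=\{a,a+1,\dots,b-1\}$. For a root colour $x=E(i,j)$, put
\[
J(x)=[\min(i,j),\max(i,j))\subseteq\{1,\dots,n-1\}.
\]

\begin{defi}
Let $0\leq s\leq n-1$ and $k\geq1$. A root variable $x_l$ \emph{blocks} $H(s)_k$ if one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item $l=k$ and $s\notin J(x)$;
\item $l=k+1$, $x\in\la{n}_+$ and $s\in J(x)$;
\item $l=k-1$, $x\in\la{n}_-$ and $s\in J(x)$.
\end{enumerate}
\end{defi}

Reading off (F1) and (F2), we see that for a root colour $x$ and $s\geq1$,
\begin{equation}\label{eqn:mixed}
\begin{gathered}
\text{$x_lH(s)_k$ is forbidden if and only if}\\
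\text{$x_l$ blocks $H(s)_k$, or else $l=k$ and $s=\min J(x)$.}
\end{gathered}
\end{equation}

\section{Elements of \texorpdfstring{$\rT$}{T} and their leading terms}
\label{sec:lt}

\begin{lem}
Let $h=\mathrm{diag}(h_1,\dots,h_n)$ and $h'=\mathrm{diag}(h'_1,\dots,h'_n)$ lie in $\la{h}$. Then $\rT$ contains
\begin{align}
&E(a,c)E(b,d)+E(a,d)E(b,c)&&\text{if }\{a,b\}\cap\{c,d\}=\emptyset,\tag{R1}\\
&E(i,j)\,h+\sum_{p\neq i,j}h_p\,E(i,p)E(p,j)&&\text{if }i\neq j,\tag{R2}\\
&hh'+\sum_{p\neq q}h_ph'_q\,E(p,q)E(q,p).\tag{R3}
\end{align}
\end{lem}

\begin{proof}
Let $V=\CC^n$. The permanents $P(ab|cd)=E(a,c)E(b,d)+E(a,d)E(b,c)$ span the submodule $W\cong\Sym^2V\otimes\Sym^2V^*$ of $\Sym^2(\la{gl}_n)$. By Pieri's rule, $W$ is the sum of three irreducible modules, of highest weights $2\theta$, $\theta$ and $0$.

Let $D$ be the derivation of $\Sym(\la{gl}_n)$ that extends the trace. It is $\la{g}$-equivariant. It maps $W$ onto $\la{gl}_n$, since $D\,P(aa|ac)$ is a non-zero multiple of $E(a,c)$. Hence its kernel on $W$ is irreducible. This kernel contains $E(1,n)^2$, so it equals $\rT$. As $D$ kills $\Sym^2(\la{g})$, we get $W\cap\Sym^2(\la{g})\subseteq\rT$.

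The three elements lie in $\Sym^2(\la{g})$. They lie in $W$ because they equal, respectively,
\begin{gather*}
P(ab|cd),\qquad
\tfrac12h_iP(ii|ij)+\tfrac12h_jP(ij|jj)+\sum_{p\neq i,j}h_pP(ip|jp),\\
\tfrac12\sum_ph_ph'_pP(pp|pp)+\sum_{p\neq q}h_ph'_qP(pq|pq).\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{prop:lt}
Every forbidden monomial is the leading monomial of an element of $\rI$.
\end{prop}

\begin{proof}
By \eqref{eqn:rule}, in $f^{[2k]}$ we need only compare the terms with weights $(k,k)$, and in $f^{[2k+1]}$ only those with weights $(k+1,k)$.

\emph{Two root colours.} The colours are opposite corners of a box with rows $a\leq b$ and columns $c\leq d$. Suppose first that the box is degenerate, and call the colours $x\succeq y$. Then $xy\in\rT$ by (R1), and $(xy)^{[2k]}$ and $(xy)^{[2k+1]}$ have leading monomials $x_ky_k$ and $x_{k+1}y_k$.

Now let $a<b$ and $c<d$. Then $\rT$ contains an element $f$ obtained from $P(ab|cd)$ by replacing each diagonal corner with an element of $\la{h}$:
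\begin{itemize}[leftmargin=*]
\item If there is no diagonal corner, use (R1).
\item If there is one, say $(p,p)$, opposite to $(i,j)$, use (R2) with $h=E(p,p)-E(j,j)$.
\item If there are two, then $a=c$ and $b=d$. Use (R3) with $h=-2h'=E(a,a)-E(b,b)$.
\end{itemize}
By (O1) and (O2), the colours coming from the bottom-left corner are smaller than those from the other three corners, and the colours coming from the top-right corner are larger. So \eqref{eqn:rule} shows that $f^{[2k]}$ has leading monomial $E(a,c)_kE(b,d)_k$ when these two are root colours. Likewise $f^{[2k+1]}$ has leading monomial $E(a,d)_{k+1}E(b,c)_k$ when these two are root colours.

\emph{Two Cartan colours.} These occur only in (F1). Let $f$ be (R3) with $h=H(s)$ and $h'=H(s')$. Every term other than $hh'$ has a factor in $\la{n}_-$, so $f^{[2k]}$ has leading monomial $H(s)_kH(s')_k$.

\emph{One Cartan colour.} Suppose that $z=E(i,j)_l$ blocks $H(s)_k$, where $s=0$ is allowed. Let $f$ be (R2) with $h=H(s)$. We claim that each monomial of $f^{[k+l]}-zH(s)_k$ has a factor smaller than all of $z,H(1)_k,\dots,H(n-1)_k$. The indices $p$ that contribute to (R2) lie strictly between $i$ and $j$ if $s\in J(E(i,j))$, and strictly outside otherwise. We check the three cases.
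\begin{itemize}[leftmargin=*]
\item[(B1)] If $p<i,j$, then $E(i,p)$ lies in $\la{n}_-$ and to the left of $E(i,j)$. If $p>i,j$, then $E(p,j)$ lies in $\la{n}_-$ and below $E(i,j)$.
\item[(B2)] Here $i<p<j$. The colours $E(i,p)$, $E(p,j)$ and the Cartan colours are all smaller than $E(i,j)$, so the factor of weight $k+1$ is smaller than $z$.
\item[(B3)] Here $j<p<i$. The colours $E(i,j)$, $E(i,p)$, $E(p,j)$ all lie in $\la{n}_-$, so the factor of weight $k$ is smaller than $H(n-1)_k$.
\end{itemize}
This proves the claim. Consequently, if $u$ is a monomial and some factor of $u$ blocks $H(s)_k$, then
\begin{equation}\label{eqn:kill}
uH(s)_k+\big(\text{terms smaller than }uH(n-1)_k\big)\in\rI .
\end{equation}
For $s\geq1$, this element has leading monomial $uH(s)_k$.

Suppose instead that $s\geq 1$ and that each of $H(0)_k,\dots,H(s-1)_k$ is blocked by a factor of $u$. Adding the corresponding elements \eqref{eqn:kill} and using \eqref{eqn:sumH} gives
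\[
u\big(H(s)_k+\cdots+H(n-1)_k\big)+\big(\text{terms smaller than }uH(n-1)_k\big)\in\rI .
\]
The leading monomial is again $uH(s)_k$. This covers all the remaining forbidden monomials. In the second alternative of \eqref{eqn:mixed}, the single root factor blocks the indices $[0,s)$. In (F3), the two root factors block $[0,l)$ and $[i,s)$, and $i\leq l$. In (F4), they block $[0,l)$ and $[j,s)$, and $j\leq l$.
\end{proof}

\section{Counting standard monomials}
\label{sec:count}

Fix a standard monomial $m$, and let $u$ be the product of its root factors. By (F1), $m$ is squarefree and has at most one Cartan factor of each weight. For $k\geq1$, put
\[
S_k=\{s\in\{0,\dots,n-1\}\,|\,\text{no factor of $u$ blocks }H(s)_k\}.
\]

We sort the factors of $u$ into sets $Z_1,Z_2,\dots$. The set $Z_k$ consists of the factors $x_k$ with $x\in\la{n}_+$ and the factors $x_{k-1}$ with $x\in\la{n}_-$. Reading indices modulo $n$, attach to a factor $z$ of colour $x=E(i,j)$ the cyclic interval
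\[
C(z)=\{i,i+1,\dots,j-1\}\subset\ZZ/n\ZZ .
\]
This is $J(x)$ if $x\in\la{n}_+$, and the complement of $J(x)$ if $x\in\la{n}_-$. Hence (B1)--(B3) say that
\begin{equation}\label{eqn:Sk}
s\in S_k\iff\text{$s\in C(z)$ for all $z\in Z_k$, and $s\notin C(z')$ for all $z'\in Z_{k+1}$.}
\end{equation}

\begin{lem}\label{lem:nested}
The members of $Z_k$ lie in distinct rows and distinct columns, and their cyclic intervals are totally ordered by inclusion.
\end{lem}

\begin{proof}
Take two members. If they have the same weight, then by (F1) one is strictly above and strictly to the right of the other. Both lie on the same side of the diagonal, so their intervals are nested. Otherwise they are $E(a,c)_k$ with $a<c$ and $E(b,d)_{k-1}$ with $d<b$. By (F2), either $d<b<a<c$ or $a<c<d<b$. In both cases $[a,c)$ lies in the complement of $[d,b)$.
\end{proof}

\begin{lem}\label{lem:min}
The set $S_k$ is non-empty. If $H(s)_k$ divides $m$, then $s\in S_k$ and $s\neq\min S_k$.
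\end{lem}

\begin{proof}
That $s\in S_k$ follows from \eqref{eqn:mixed}. It remains to show that either $0\in S_k$, or $S_k$ has a least element $r\geq1$ and $uH(r)_k$ is not standard.

Let $z\in Z_k$ have the smallest cyclic interval, and let $z'\in Z_{k+1}$ have the largest; either may be absent. By \eqref{eqn:Sk} and Lemma \ref{lem:nested}, $S_k$ consists of the indices blocked by neither $z$ nor $z'$. There are four cases.
\begin{enumerate}[leftmargin=*]
\item Neither has weight $k$. Then $0\in S_k$, since (B2) and (B3) never block the index $0$.
\item Both have weight $k$, say $z=E(a,c)_k$ with $a<c$ and $z'=E(b,d)_k$ with $d<b$. By (F1), $a<b$ and $d<c$. So $S_k=[a,c)\cap[d,b)$ has least element $r=\max(a,d)$. By \eqref{eqn:mixed}, $zH(r)_k$ or $z'H(r)_k$ is forbidden.
\item Only $z=E(l,j)_k$ has weight $k$, so that $l<j$ and $S_k\subseteq[l,j)$. If $l\in S_k$, then $r=l$ and \eqref{eqn:mixed} applies. Otherwise $z'=E(i,r)_{k+1}$ with $i\leq l<r$, and (F2) forces $r<j$. Then $S_k=[r,j)$, and $z'H(r)_kz$ is of type (F3).
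\item Only $z'=E(i,l)_k$ has weight $k$, so that $l<i$ and $S_k\subseteq[l,i)$. If $l\in S_k$, then $r=l$ and \eqref{eqn:mixed} applies. Otherwise $z=E(r,j)_{k-1}$ with $j\leq l<r$, and (F2) forces $r<i$. Then $S_k=[r,i)$, and $z'H(r)_kz$ is of type (F4).\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:count}
For every $N\geq1$, we have $|\sB_N|\leq d_N$.
\end{prop}

\begin{proof}
Let $m\in\sB_N$, so that $Z_k=\emptyset$ for $k>N$. Put $s_0=0$, and for $1\leq k\leq N$ put
\[
s_k=\begin{cases}s&\text{if $H(s)_k$ divides $m$,}\\ \min S_k&\text{if $m$ has no Cartan factor of weight $k$.}\end{cases}
\]
Then $s_N=0$, because $m$ has no factor of weight $N$. By Lemma \ref{lem:min}, $m$ is determined by $u$ and the sequence $(s_k)$. Indeed, $u$ determines $S_k$, and $H(s_k)_k$ is a factor of $m$ exactly when $s_k\neq\min S_k$.

By \eqref{eqn:Sk}, each $C(z)$ with $z\in Z_k$ contains $s_k$ and does not contain $s_{k-1}$. (For $k=1$, note that the colours in $Z_1$ lie in $\la{n}_+$.) Let
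\[
Q_k=\{s_k+1,s_k+2,\dots,s_{k-1}\}\subsetneq\ZZ/n\ZZ ,
\]
a cyclic interval with $|Q_k|\equiv s_{k-1}-s_k\pmod n$. If $s_k=s_{k-1}$, then both $Q_k$ and $Z_k$ are empty.

Order $\ZZ/n\ZZ$ linearly, starting at $s_{k-1}+1$ and ending at $s_{k-1}$. In this order, each $E(i,j)$ occurring in $Z_k$ satisfies $i\leq s_k<j$. So the set $A_k$ of rows of $Z_k$ is disjoint from $Q_k$, while the set $B_k$ of columns is contained in $Q_k$. By Lemma \ref{lem:nested}, $|A_k|=|B_k|$, and these two sets determine $Z_k$: the first row goes with the last column, the second row with the next to last column, and so on. Define
\[
Y_k=A_k\cup(Q_k\setminus B_k).
\]
Then $|Y_k|=|Q_k|<n$, and $\sum_k|Y_k|\equiv s_0-s_N=0\pmod n$. Thus $(Y_1,\dots,Y_N)$ is one of the tuples counted in \eqref{eqn:dN}.

This tuple determines $m$. The congruences $s_k\equiv s_{k-1}-|Y_k|$ recover every $s_k$, hence every $Q_k$. Then $A_k=Y_k\setminus Q_k$ and $B_k=Q_k\setminus Y_k$ recover every $Z_k$, hence $u$.
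\end{proof}

\begin{exam}
Let $n=N=3$ and $m=H(2)_2E(1,3)_1$. Then $(s_0,s_1,s_2,s_3)=(0,1,2,0)$, and $(Q_1,Q_2,Q_3)=(\{2,3\},\{3,1\},\{1,2\})$. The factor $E(1,3)_1\in Z_1$ replaces $3$ by $1$ in $Q_1$. So $m$ is encoded by $(\{1,2\},\{1,3\},\{1,2\})$.
\end{exam}

\section{A finite-dimensional quotient of \texorpdfstring{$\vL$}{L}}
\label{sec:quot}

\begin{prop}\label{prop:quot}
For every $N\geq1$, there is a surjection of $\la{a}$-modules $\pi:\vL\to M$ such that $\dim M=d_N$, and such that $x(-k)$ and $x(N-k)$ act equally on $M$ for all $x\in\la{g}$ and $k\geq N$.
\end{prop}

\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be the $N$th roots of unity. Let $e_1,\dots,e_n$ and $\epsilon_1,\dots,\epsilon_N$ be the standard bases of $V=\CC^n$ and $\CC^N$. Let $\la{a}$ act on $V\otimes\CC^N$ by
\[
x(-k)(e_i\otimes\epsilon_a)=\zeta_a^k\,(xe_i)\otimes\epsilon_a ,
\]
and by derivations on the exterior algebra $\bigwedge(V\otimes\CC^N)$. This algebra is the direct sum of the submodules
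\[
M_{\mathbf r}=\textstyle\bigwedge^{r_1}(V\otimes\epsilon_1)\otimes\cdots\otimes\bigwedge^{r_N}(V\otimes\epsilon_N).
\]
Let $M$ be the sum of those $M_{\mathbf r}$ for which every $r_a<n$ and $n$ divides $\sum_a r_a$. Then $\dim M=d_N$, and the action of $x(-k)$ depends only on $k$ modulo $N$.

The action factors through the surjection $\la{a}\to\la{g}^{\oplus N}$ given by $x(-k)\mapsto(\zeta_a^kx)_a$. So the summands of $M$ are irreducible and pairwise non-isomorphic. Hence $M$ is generated by any vector whose components in these summands are all non-zero. By \eqref{eqn:presL}, it suffices to find such a vector that is killed by $\la{g}$ and by $E(1,n)(-1)^2$.

Put $\eta_j=\sum_a\zeta_a^j\epsilon_a$, and for $0\leq p<N$ put
\[
\omega_p=\bigwedge_{i=1}^{n}\ \bigwedge_{j=0}^{p-1}\,(e_i\otimes\eta_j),\qquad\text{with }\omega_0=1 .
\]
Since $\la{g}$ consists of traceless matrices, it kills $\omega_p$. The operator $E(1,n)(-1)$ sends $e_n\otimes\eta_j$ to $e_1\otimes\eta_{j+1}$, and kills $e_i\otimes\eta_j$ for $i<n$. Applied to $\omega_p$, it produces a repeated factor unless it acts on $e_n\otimes\eta_{p-1}$. A second application therefore gives zero.

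Expand $\omega_p$ in wedges of the vectors $e_i\otimes\epsilon_a$. Any such wedge in which each $e_i$ occurs exactly $p$ times has a non-zero coefficient, namely a product of $n$ Vandermonde determinants, up to sign. Now let $M_{\mathbf r}$ be a summand of $M$, with $\sum_ar_a=np$; note that $p<N$. Cut the sequence $e_1,\dots,e_n$, repeated $p$ times, into consecutive blocks of lengths $r_1,\dots,r_N$. No block contains a repetition, so this defines a wedge of the above kind in $M_{\mathbf r}$. Thus the projection of $\omega_0+\cdots+\omega_{N-1}$ to $M$ is the required vector.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}\label{thm:main}
For every $n\geq2$, the VOA $\vL_1(\la{sl}_n)$ is classically free, and $\LT(\rI)$ is generated by the monomials (F1)--(F4). Consequently, the elements constructed in Proposition \ref{prop:lt} form a Gr\"obner basis of $\rI$, and so does the set $G_2$ of \cite{Kan}.
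\end{thm}

\begin{proof}
By Proposition \ref{prop:lt}, $\sB$ spans $\rR/\rI$. Hence the vectors $v_m$ with $m\in\sB$ span $\vL$.

Fix $N$, and let $\pi:\vL\to M$ be as in Proposition \ref{prop:quot}. Let $M'$ be the span of the $\pi(v_m)$ with $m\in\sB_N$. We show that $\pi(\vL_w)\subseteq M'$ by induction on $w$. It suffices to consider $v_m$ for $m\in\sB\setminus\sB_N$ of weight $w$. Such a vector has the form $x(-k)v'$ with $k\geq N$, so
\[
\pi(v_m)=\pi\big(x(N-k)v'\big)\in\pi(\vL_{w-N})\subseteq M' .
\]
Thus $M'=M$. Since $|\sB_N|\leq d_N=\dim M$ by Proposition \ref{prop:count}, the vectors $\pi(v_m)$ with $m\in\sB_N$ form a basis of $M$. In particular, the $v_m$ with $m\in\sB_N$ are linearly independent in $\vL$.

As $N$ is arbitrary, $\{v_m\,|\,m\in\sB\}$ is a basis of $\vL$. For each weight $w$, we now have
\[
\dim\vL_w=\#\{m\in\sB\text{ of weight }w\}\geq\dim(\rR/\rI)_w\geq\dim(\gr_F\vL)_w=\dim\vL_w .
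\]
Equality holds throughout. So \eqref{eqn:surj} is an isomorphism, and $\sB$ is a basis of $\rR/\rI$. The monomials outside $\LT(\rI)$ form a basis that is contained in $\sB$, so they are exactly the standard monomials. Therefore the forbidden monomials generate $\LT(\rI)$. The last assertion follows from Proposition \ref{prop:lt} and Remark \ref{rem:G2}.
\end{proof}

\begin{rem}
The proof shows that the generating function of $\sB$ is the character of $\vL_1(\la{sl}_n)$. This is the frequency form of the Dousse--Konan identity used in \cite{Kan}, now obtained as a consequence. It also shows that the encoding in Proposition \ref{prop:count} is a bijection, so that
\[
|\sB_N|=d_N=\frac1n\sum_{\zeta^n=1}\big((1+\zeta)^n-1\big)^N .
\]
For $N=2$ we recover the dimension $\binom{2n}{n}-1$ of the $C_2$-algebra, in agreement with \cite{FFL}.
\end{rem}

\section{Questions}
\label{sec:questions}

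\begin{enumerate}[leftmargin=*]
\item At higher levels, the coinvariants of \cite{FKLMM,Fei2} still give a lower bound by a Verlinde number. Is there an analogue of Proposition \ref{prop:count} for $\vL_k(\la{sl}_n)$ that attains it?
\item Our encoding starts from $s_0=0$. Do the other values of $s_0$ describe Gr\"obner bases for the remaining level $1$ modules?
\end{enumerate}

\end{document}
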